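# The diameter of random spanning trees in random environment at every disorder strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random spanning tree in random environment (RSTRE) on the complete graph with $n$ vertices. For disorder variables uniform on $[0,1]$ and disorder strength $\beta$, we prove that the diameter is of order $n^{1/2}$ if $\beta\le n$, of order $n/\sqrt\beta$ if $n\le\beta\le n^{4/3}$, and of order $n^{1/3}$ if $\beta\ge n^{4/3}$. The bounds are sharp up to constants, hold uniformly in $\beta$, and extend to disorder distributions with a power law at the origin. This proves the conjecture of Makowiec, Salvi and Sun on the intermediate regime, and removes the logarithmic factors from the two known regimes. The proof couples the environment to a two-component Gaussian field whose normalization cancels the partition function of the tree.

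# 1. Introduction

The RSTRE is a Gibbs measure on spanning trees. It is the uniform spanning tree (UST) at infinite temperature and the minimum spanning tree (MST) at zero temperature. In this paper we determine the order of its diameter on the complete graph $K_n$ at all temperatures.

## 1.1 Uniform and minimum spanning trees

The UST of $K_n$ has diameter of order $n^{1/2}$ [Sze83]. The same order appears on many high-dimensional graphs [PR04, MNS21] and, up to logarithms, on bounded-degree expanders with i.i.d. weights [MSS23]. Cai [Cai26] recently obtained a lower bound of this order for the mean distance on every transitive weighted graph. The MST of $K_n$ is much shorter. Its diameter is of order $n^{1/3}$ [ABR09], and its scaling limit differs from that of the UST [ABGM17].

## 1.2 Definition of the RSTRE and earlier results

Let $V=\{1,\dots,n\}$, and attach i.i.d. variables $\omega_e$ with law $\mu$ to the edges of $K_n$. Given $\omega$ and $\beta\ge0$, the RSTRE $\mathcal T$ has law
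$$\mathbf P^\omega_{n,\beta}(\mathcal T=T)=\frac1{Z^\omega_{n,\beta}}\prod_{e\in T}\mathrm e^{-\beta\omega_e}$$
on the spanning trees of $K_n$. We write $\widehat{\mathbb P}$ for the joint law of $\omega$ and $\mathcal T$. We work under the assumption of Makowiec's thesis [Mak25], in which the uniform distribution on $[0,1]$ has $\alpha=1$.

**Assumption 1.1.** The law $\mu$ is supported on $[0,\infty)$, and there are $\alpha,c_\mu,x_0>0$ such that $\mu([0,x])=c_\mu x^\alpha$ for $0\le x\le x_0$.

For uniform disorder, Makowiec, Salvi and Sun [MSS24] proved that the diameter is of order $n^{1/2}$ when $\beta\le cn/\log n$, and of order $n^{1/3}$ when $\beta\ge n^{4/3}\log n$. Kúsz [K24] independently obtained essentially the same result. Theorem 5.3.2 of [Mak25] extends it to Assumption 1.1, with ranges $\beta\le c(n/\log n)^{1/\alpha}$ and $\beta\ge n^{1/\alpha+1/3}\log n$. We will use its first half.

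**Theorem 1.2** ([Mak25]). *Under Assumption 1.1 there is $c=c(\mu)>0$ with the following property. For every $\delta>0$ there is $K$ such that, for $n$ large and $\beta\le c(n/\log n)^{1/\alpha}$,*
$$\widehat{\mathbb P}\big(K^{-1}n^{1/2}\le\operatorname{diam}(\mathcal T)\le Kn^{1/2}\big)\ge1-\delta .$$

For uniform disorder and $\beta=n^{1+\gamma}$ with $0<\gamma<1/3$, the diameter was conjectured to be $n^{(1-\gamma)/2+o(1)}$ in [MSS24, Conjecture 1.3]; see also [K24, Problem 1]. The best bound we know of in this range is the upper bound $n^{1-2\gamma+o(1)}$ of [Mak25, Chapter 6], which is below $n^{1/2}$ only for $\gamma>1/4$. Local limits of the model are studied in [Mak24, K24, K25].

## 1.3 Main result

Define
$$D(n,\beta)=\begin{cases}n^{1/2}&\text{if }\beta\le n^{1/\alpha},\\[2pt] \big(n^{1+1/\alpha}/\beta\big)^{1/2}&\text{if }n^{1/\alpha}\le\beta\le n^{1/\alpha+1/3},\\[2pt] n^{1/3}&\text{if }\beta\ge n^{1/\alpha+1/3}.\end{cases}$$

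**Theorem 1.3.** *Let $\mu$ satisfy Assumption 1.1. For every $\delta>0$ there is $K=K(\delta,\mu)$ such that, for all $n\ge2$ and all $\beta\ge0$,*
$$\widehat{\mathbb P}\big(K^{-1}D(n,\beta)\le\operatorname{diam}(\mathcal T)\le K\,D(n,\beta)\big)\ge1-\delta .$$

With $\alpha=1$, this proves [MSS24, Conjecture 1.3], with constants in place of the factors $n^{o(1)}$. It also locates both transitions. The diameter has the UST order if and only if $\beta=O(n^{1/\alpha})$, and the MST order if and only if $\beta=\Omega(n^{1/\alpha+1/3})$.

## 1.4 Outline of the proof

Take $\alpha=1$ and $\beta\ge n$, and put $\varepsilon=n/\beta$ and $N=\varepsilon^3n$. Section 2 collects preliminaries. The proof then has four steps.

1. In Section 3 we discard edges of small weight, at an additive cost $O(n^{1/3})$. This settles the case of bounded $N$.
2. In Section 4 we show that, after rescaling the weights, about $(\varepsilon n)^2$ pairs of vertices are at bounded effective resistance.
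3. In Section 5 we condition on a Gaussian field and average over most of the environment. The result is again a weighted UST, and its network contains a clique of constant conductance on about $\varepsilon n$ vertices. Hence $\mathcal T$ consists of subtrees, called *blobs*, glued together by an explicit random tree.
4. In Sections 6 and 7 we show that long paths cross about $\sqrt N$ blobs and take about $1/\varepsilon$ steps in each. This gives the order $\sqrt N/\varepsilon=n/\sqrt\beta$.

Step 1 follows the multiscale scheme of [ABR09], as adapted to the RSTRE in [MSS24, K24]. Our addition is a version of their gap lemma without the factor $\log n$.

The cancellation of determinants in Step 3 is the one behind supersymmetric representations [PS80]; see [BCHS21] for spanning trees. Joint laws of conductances and Gaussian fields are also used for gradient models [BK07, Buc21]. An auxiliary root vertex is used to study UST distances in [PR04, MNS21].

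We describe the gluing tree by repeat times, following Camarri and Pitman [CP00]. Blobs glued along such trees appear in [BBSW14]. De Ambroggio and Makowiec [DM25] use repeat times of percolation clusters for a spanning tree model with two edge weights.

## 1.5 Asymptotic notation

Constants $c,C>0$ depend only on $\mu$ and may change from line to line. In the proofs, $\mathbb P$ is the joint law of all the randomness, and *w.h.p.* means with probability tending to one. We write $X\lesssim_{\mathbb P}Y$ if $X/Y$ is tight, and $X\asymp_{\mathbb P}Y$ if $Y/X$ is tight as well. For $X\ge0$ and deterministic $y$, Markov's inequality shows that $\mathbb E[X\mid\mathcal G]\lesssim_{\mathbb P}y$ implies $X\lesssim_{\mathbb P}y$. All paths are self-avoiding.

# 2. Electric networks and random graphs

We first recall the results that we use. We then rescale the environment and prove two lemmas on the Erdős–Rényi graph $G_{n,p}$.

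## 2.1 Background

We use Wilson's algorithm, Rayleigh's principle, the matrix-tree theorem, and the Harris and BK inequalities freely; see [LP16] for the material on networks.

Consider a network with conductances $w_e$, resistances $r_e=1/w_e$ and weighted UST $T$. Let $R'$ be the effective resistance between the endpoints of $e$ once $e$ is deleted. Kirchhoff's formula reads
$$\mathbf P(e\in T)=\frac{w_eR'}{1+w_eR'}.\tag{2.1}$$
If $e$ lies in the edge boundary $\partial S$ of a vertex set $S$, the Nash-Williams inequality then gives
$$\mathbf P(e\notin T)\le r_e\sum_{f\in\partial S\setminus\{e\}}w_f.\tag{2.2}$$
An excursion of the random walk from a vertex $v$ crosses an oriented edge $e$ on average $w_e/\sum_uw_{uv}$ times.

We also need three results on distances.

**Theorem 2.1.**

(a) [ABR09] *The MST of $K_n$ with i.i.d. continuous weights has expected diameter $O(n^{1/3})$.*

(b) [DKLP10] *If $np=1+\theta$ with $\theta\to0$ and $\theta^3n\to\infty$, then w.h.p. the largest component of $G_{n,p}$ has diameter $(3+o(1))\theta^{-1}\log(\theta^3n)$.*

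(c) [AD24] *Take a uniform rooted tree on $\{1,\dots,k\}$ in which each vertex has a prescribed number of children, and let $k_1$ vertices have exactly one child. For $x>0$, its height is at least $x\sqrt k$ with probability at most $5\exp(-(1-k_1/k)x^2/2^{12})$.*

## 2.2 Coupling to random graphs

Since $1\le\operatorname{diam}(\mathcal T)\le n$, it suffices to show that every sequence of pairs $(n,\beta)$ with $n\to\infty$ has a subsequence along which $\operatorname{diam}(\mathcal T)\asymp_{\mathbb P}D(n,\beta)$. By Theorem 1.2 we may assume $\beta\ge c(n/\log n)^{1/\alpha}$. Put
$$b=\frac{\beta}{(c_\mu n)^{1/\alpha}},\qquad\varepsilon=\min\{1,1/b\},\qquad\zeta=\max\{1,b^{-\alpha}\},\qquad N=\varepsilon^3n,\qquad\kappa=\frac{\zeta\varepsilon}n .$$
Then $\zeta\le C\log n$, and $\zeta>1$ forces $\varepsilon=1$ and $N=n$. After passing to a subsequence, there are two cases.

- $N$ is bounded. Then $D(n,\beta)$ is of order $n^{1/3}$.
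- $N\to\infty$. Then $D(n,\beta)$ is of order $\sqrt{\varepsilon n}=\sqrt N/\varepsilon$.

The *level* of an edge is $t_e=\beta\omega_e-(b-1)_+$. Multiplying all conductances by a constant does not affect $\mathcal T$, so from now on
$$w_e=\mathrm e^{-t_e},\qquad r_e=\mathrm e^{t_e}.$$
We write $R(u,v)$ for the effective resistance in this network.

Let $G(t)$ be the graph on $V$ formed by the edges of level at most $t$, and let $H=G(0)$. Then $G(t)$ is distributed as $G_{n,p(t)}$, where $p(t)=\mathbb P(t_e\le t)$. Define $\bar t$ by $p(\bar t)=n^{-1/2}$, and note that $\varepsilon\bar t\ge n^c$. By Assumption 1.1,
$$np(t)=\zeta\big(1+\varepsilon(t-1)\big)_+^\alpha\qquad(t\le2\bar t).\tag{2.3}$$
For larger $t$, the left side is at most $C$ times the right side. Elementary estimates now give
$$1-C\varepsilon\le np(0)\le1-c\varepsilon,\qquad|p(t)-p(0)|\le C\kappa(1+|t|)^{C}\quad(t\in\mathbb R),\tag{2.4}$$
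$$p(t+1)-p(t)\ge\frac{c\kappa}{1+t}\qquad(0\le t\le\bar t).\tag{2.5}$$
Splitting $(-\infty,t]$ into unit intervals, we deduce from (2.4) that
$$\mathbb E[r_e;\,t_e\le t]\le C\kappa(1+t)^C\mathrm e^t\qquad(t\ge0).\tag{2.6}$$

## 2.3 Paths and component sizes

Let $q_\ell$ be the probability that a given vertex of $G_{n,p}$ is an endpoint of a path of length $\ell$.

**Lemma 2.2.**

(i) *We have $q_\ell\le C\big((\ell+1)^{-1}+(np-1)_+\big)$. If $np\le1-\theta$ with $\theta>0$, then $q_\ell\le C(\ell+1)^{-1}\mathrm e^{-\theta\ell/2}$.*

(ii) *A given vertex is the midpoint of a path of length $2\ell$ with probability at most $q_\ell^2$. A path of length $3\ell$ exists with probability at most $nq_\ell^2/\ell$.*

(iii) *If $np\le1+\theta$ and $\theta\ge n^{-1/3}$, then two given distinct vertices are connected with probability at most $C\theta^2$.*

*Proof.* For the first bound in (i) we may assume $np=1+\theta\in[1,2]$. Decomposing according to the first edge and applying Harris' inequality, we get $q_\ell\le g(q_{\ell-1})$, where
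$$g(q)=1-(1-pq)^n\le(1+\theta)q-cq^2 .$$
The iterates of $g$ started from $1$ decrease and dominate $q_\ell$. While they exceed $2\theta/c$, their reciprocals grow by at least $c/2$ per step. This gives the first bound. The second follows from the first and $q_\ell\le np\,q_{\ell-1}$.

Part (ii) follows from the BK and Markov inequalities, as a path of length $3\ell$ contains more than $\ell$ such midpoints.

For (iii), distinguish connecting paths of length at least $2\ell$ from shorter ones. This bounds the probability by $q_\ell^2+n^{-1}\sum_{k<2\ell}(np)^k$. Take $\ell=\lceil1/\theta\rceil$, assuming as we may that $\theta\le1$. ∎

By (iii) and (2.4), if $t\ge0$ and $\varepsilon(1+t)\ge n^{-1/3}$, then for $u\neq v$
$$\mathbb P\big(u\leftrightarrow v\text{ in }G(t)\big)\le C\varepsilon^2(1+t)^C.\tag{2.7}$$
(When $\zeta>1$ this bound is trivial.)

**Lemma 2.3.** *Let $np=\mathrm e^\theta$ with $n^{-1/3}\le\theta\le\frac1{20}\log n$, and put $\bar\theta=\min\{\theta,1\}$. Let $p\le p'\le\mathrm e^{5\theta/4}/n$. Couple $G=G_{n,p}\subseteq G'=G_{n,p'}$ in the usual way, and let $A$ and $A'$ be the vertex sets of their largest components, with ties broken by smallest vertex.*

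(i) *Given $A$, the graph $G'-A$ is stochastically dominated by $G_{n-|A|,p'}$.*

(ii) *With probability at least $1-C(\bar\theta^3n)^{-1/2}$, we have $|A|\ge(1-\mathrm e^{-3\theta/2})n$ and $A\subseteq A'$, and every path in $G'-A$ has length at most $C\bar\theta^{-1}\log(2\bar\theta^3n)$.*

(iii) *If $\theta^3n\to\infty$, then w.h.p. $G[A]$ has diameter at most $C\bar\theta^{-1}\log^3(\bar\theta^3n)$.*

*Proof.* (i) Given $A$, the graph $G-A$ is $G_{n-|A|,p}$ conditioned on a decreasing event. Apply Harris' inequality.

(ii) Explore $G$ by processing one vertex per step, component after component. At step $m$, let an unseen vertex $v$ be adjacent to the processed vertex when $\chi_{v,m}=1$, where the $\chi_{v,m}$ are independent Bernoulli($p$) variables. Let $Y(m)$ count the $v\in V$ with $\chi_{v,j}=1$ for some $j\le m$. All of these have been seen after step $m$. So no component is completed at step $m$ if $Y(m)>m$.

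We have $\mathbb EY(m)-m\ge nf(m/n)$, where $f(x)=1-\exp(-\mathrm e^\theta x)-x$. Put
$$x_1=\mathrm e^{-3\theta/2}-\mathrm e^{-7\theta/4},\qquad x_2=1-\mathrm e^{-7\theta/4}.$$
Since $\mathrm e^\theta x_2\ge\frac74\theta+\frac7{32}\theta^2$, we get $f(x_2)\ge c\bar\theta^2\mathrm e^{-7\theta/4}$. Also $f$ is concave, $f(0)=0$ and $x_1/x_2\ge\mathrm e^{-3\theta/2}/7$. Hence $f\ge c\bar\theta^2\mathrm e^{-4\theta}$ on $[x_1,x_2]$.

The process $Y/n$ is an empirical distribution function, so the standard $L^2$ maximal inequality gives
$$\mathbb E\max_{m\le x_2n}\big(Y(m)-\mathbb EY(m)\big)^2\le C\,\mathbb EY(\lfloor x_2n\rfloor)\le C\bar\theta n .$$
Therefore $|A|\ge(x_2-x_1)n$, except with probability $C\mathrm e^{8\theta}/(\bar\theta^3n)\le C(\bar\theta^3n)^{-1/2}$.

On this event, $(n-|A|)p'\le\mathrm e^{-\theta/4}\le1-c\bar\theta$. The bound on paths follows from (i) and Lemma 2.2(i),(ii). Moreover, $G'-A$ has on average at most $Cn/\bar\theta$ connected pairs. As $|A|\ge c\bar\theta n$, it contains a component of size at least $|A|$ with probability at most $C/(\bar\theta^3n)$. If it contains none, then $A\subseteq A'$.

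(iii) For $\theta\le1/\log n$ use Theorem 2.1(b). Otherwise, go from $1/\log n$ to $\theta$ in $O(\log\log n)$ steps of ratio at most $5/4$. By (ii), w.h.p. each step adds at most $C\log^2n$ to the diameter. ∎

# 3. High disorder

In this section we reduce $\mathcal T$ to a subtree whose edges have moderate level. Set
$$t^*=50\log N\quad\text{if }N\to\infty,\qquad t^*=KN^{-1/3}\quad\text{if }N\text{ is bounded},$$
where $K$ is a large constant. In both cases we may assume $t^*\ge100$. An event is called *likely* if its probability is $1-o(1)$ in the first case, and at least $1-CK^{-3/2}-o(1)$ in the second.

## 3.1 Gap in edge levels

**Lemma 3.1.** *It is likely that, for all $t\ge t^*$, any two vertices connected in $G(t)$ are connected in $\mathcal T\cap G(1.1t)$.*

*Proof.* Suppose this fails for some $t$. Then some edge $e$ of $G(t)$ closes a cycle with $\mathcal T$ whose edge $f$ of highest level has $t_f>1.1t$. Put $j=\lceil t_f\rceil>1.1t^*$. Both $e$ and $f$ lie on a cycle of $G(j)$, and $t_e\le j/1.1$.

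For fixed $e$ and $f$, the map $T\mapsto T+e-f$ is injective on the trees in which $f$ lies on the path between the endpoints of $e$. Given $\omega$, these trees therefore have total probability at most $w_fr_e$.

Among the edges lying on cycles of $G(j)$, let $X_j$ be the sum of $w_f$ over those with level in $(j-1,j]$. Let $Y_j$ be the sum of $r_e$ over those with level at most $j/1.1$. An edge $e$ of $G(j)$ lies on a cycle exactly when its endpoints are connected in $G(j)-e$, and this graph is independent of $t_e$. By (2.4), (2.6) and (2.7),
$$\mathbb EX_j\le C\zeta Nj^C\mathrm e^{-j},\qquad\mathbb EY_j\le C\zeta Nj^C\mathrm e^{j/1.1}.$$
Using $\min\{1,x\}\le\sqrt x$ and Cauchy–Schwarz, we bound the failure probability by
$$\sum_{j>1.1t^*}\mathbb E\min\{1,X_jY_j\}\le\sum_{j>1.1t^*}C\zeta Nj^C\mathrm e^{-j/22}\le C\zeta N\mathrm e^{-t^*/25}.$$
This is $o(1)$ if $N\to\infty$, and at most $CK^{-3}$ if $N$ is bounded. ∎

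## 3.2 Connections outside the giant

Let $A^*$ be the largest component of $G(t^*)$, let $\mathcal T^*$ be the smallest subtree of $\mathcal T$ containing the vertices of $A^*$, and put $G^*=G(1.1t^*)$.

**Proposition 3.2.** *It is likely that $|A^*|\ge cn\min\{1,\varepsilon t^*\}$, that $\mathcal T^*\subseteq G^*$, and that every vertex is within $\mathcal T$-distance $Cn^{1/3}$ of $\mathcal T^*$.*

*Proof.* Let $y_i=1.1^it^*$, and let $A_i$ be the largest component of $G(y_i)$. Let $I$ be the first index with $np(y_I)\ge3\log n$, so that $A_I=V$ w.h.p. Put $\theta_i=\log(np(y_i))$.

By (2.3), $\log(np(t))$ is concave in $t$ and nonnegative at $t=1$. Hence, for $i<I$,
$$\theta_{i+2}\le\tfrac54\theta_i,\qquad\bar\theta_i\ge c\min\{1,\varepsilon y_i\}.$$
Only $O(\log\log n)$ indices $i<I$ have $\varepsilon y_i>1$.

For each $i<I$, apply Lemma 2.3(ii) with $p=p(y_i)$, once with $p'=p(y_{i+1})$ and once with $p'=p(y_{i+2})$. The failure probabilities add up to at most $C(N(t^*)^3)^{-1/2}+o(1)$. Assume that all these conclusions hold, together with that of Lemma 3.1. The first two assertions follow at once.

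Let $u\in A_{i+1}$. As $A_i\subseteq A_{i+1}$, the path in $\mathcal T$ from $u$ to a vertex of $A_i$ lies in $G(y_{i+2})$. It therefore meets $A_i$ within
$$C\bar\theta_i^{-1}\log(2\bar\theta_i^3n)\le Cn^{1/3}(\bar\theta_i^3n)^{-1/6}$$
steps. The sum of these bounds over $i<I$ is at most $Cn^{1/3}$. ∎

## 3.3 Proof of Theorem 1.3 for bounded $N$

Here $\varepsilon t^*=Kn^{-1/3}$, so $np(1.1t^*)\le1+CKn^{-1/3}$. By Lemma 2.2, the longest path in $G^*$ has length $\lesssim_{\mathbb P}n^{1/3}$. Since $K$ is arbitrary, Proposition 3.2 gives the upper bound.

For the lower bound, the expected number of pairs at distance at most $\delta n^{1/3}$ in $G^*$ is at most $n(1+\delta n^{1/3})\mathrm e^{CK\delta}$. On the event of Proposition 3.2, the inequality $\operatorname{diam}(\mathcal T)\le\delta n^{1/3}$ would produce $|A^*|^2\ge cn^{4/3}$ such pairs. By Markov's inequality, this has probability at most $C\delta\mathrm e^{CK\delta}+o(1)$. Take $K$ large and then $\delta$ small. ∎

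**For the rest of the paper we assume $N\to\infty$.**

# 4. Effective resistances

We show that a given pair of vertices is at bounded resistance with probability $O(\varepsilon^2)$. We then find a set of about $\varepsilon n$ vertices in which most pairs are at bounded resistance.

## 4.1 Lower bound

**Lemma 4.1.** *For $u\ne v$ and $t\ge0$, we have $\mathbb P(R(u,v)\le\mathrm e^t)\le C\varepsilon^2(1+t)^C$.*

*Proof.* We may assume that $\varepsilon(1+t)$ is below a small constant. Then $\zeta=1$, and $np(s)\le\mathrm e^{C_1\varepsilon s}$ for all $s\ge0$ and some constant $C_1$. Put $L=\lfloor1/(8C_1\varepsilon(1+t))\rfloor\ge1$, so that
$$(np(t+k))^m\le C\mathrm e^{k/2}\qquad(m\le4L,\ k\ge0).\tag{4.1}$$
Put also $L_k=2L-\lfloor L/(k+1)\rfloor$.

Call a path from $u$ to $v$ *short* if its length is at most $4L$, and *long* otherwise. The *type* of a short path is the least integer $k\ge0$ such that the path lies in $G(t+k)$. The type of a long path is the least $k\ge0$ such that its first $L_k$ and last $L_k$ edges lie in $G(t+k)$.

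Note that $L/n\le C\varepsilon^2$. By (4.1), the BK inequality and Lemma 2.2, a path of type $0$ exists with probability at most
$$CL/n+q_L^2\le C\varepsilon^2(1+t)^C,$$
where $q_L$ refers to $G(t)$.

A path of type $k\ge1$ contains an edge with level in $(t+k-1,t+k]$. If the path is long, there is such an edge among its first or last $L_{k-1}$ edges. Choose one such edge for every path of type $k$, and let $X_k$ be the number of distinct chosen edges.

Short paths contribute at most $C\mathrm e^{k/2}L/n$ to $\mathbb EX_k$. For long paths, by symmetry, consider chosen edges near $u$. Sum over the initial segment ending with the chosen edge. By (4.1) and (2.4), the expected number of possible segments is at most $CL\mathrm e^{k/2}\varepsilon(1+t+k)^C$.

Off the edges of this segment, $G(t+k)$ contains two disjoint paths. One starts at the tip of the segment and has length $L_k-L_{k-1}\ge L/(k(k+1))-1$. The other starts at $v$ and has length $L$. By Lemma 2.2 and the BK inequality, this has probability at most $C\varepsilon^2(1+t+k)^C$. Altogether,
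$$\mathbb EX_k\le C\mathrm e^{k/2}\varepsilon^2(1+t+k)^C.$$

Suppose now that $R(u,v)\le\mathrm e^t$ and that there is no path of type $0$. A unit voltage difference between $u$ and $v$ creates an acyclic current of strength at least $\mathrm e^{-t}$, which is at most $w_e$ on each edge $e$. Decompose it into flows along paths. The paths of type $k$ carry at most $\mathrm e^{1-t-k}X_k$ in total. Hence $\sum_{k\ge1}\mathrm e^{1-k}X_k\ge1$, and Markov's inequality completes the proof. ∎

## 4.2 Upper bound

Let $m_0=\lfloor\varepsilon^{-2}\rfloor$. Consider the components of $H$ that are trees with between $m_0$ and $2m_0$ vertices. Let $k_U$ be their number and $U$ the union of their vertex sets. An edge $e$ of $H[U]$ splits its component into two parts. Let $S_e$ be the smaller one, and put
$$\Lambda=\sum_{e\in H[U]}r_e|S_e|.$$

**Lemma 4.2.** *W.h.p., $cN\le k_U\le CN$ and $c\varepsilon n\le|U|\le C\varepsilon n$. Moreover, $\Lambda\lesssim_{\mathbb P}\varepsilon n$.*

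*Proof.* Write $p=p(0)$. For $k\le2m_0$, the expected number of tree components of size $k$ is
$$\binom nkk^{k-2}p^{k-1}(1-p)^{kn-k(k+3)/2+1}=\Theta\Big(nk^{-5/2}(np)^{k-1}\mathrm e^{k(1-np)}\Big).$$
Here the error in the exponent is $O(k^2\varepsilon/n+k^3/n^2+k/n)=o(1)$.

If $m_0\ge2$, then $np\ge c$, and by (2.4) the expression is $\Theta(nk^{-5/2})$. If $m_0=1$, the term $k=1$ is $\Theta(n)$. In both cases $\mathbb Ek_U=\Theta(N)$.

Given that a fixed $k$-set is a component, the expected number of other tree components of size $l$ is the unconditional one multiplied by at most $(1-k/n)^l(1-p)^{-kl}$. This factor is at most $1$ because $np\le1$. Hence $\operatorname{Var}k_U\le\mathbb Ek_U$, which proves the first statement.

Given their vertex sets, the tree components are uniform labelled trees with i.i.d. levels conditioned to be at most $0$. By (2.4) and (2.6), $\mathbb E[r_e\mid t_e\le0]\le C\varepsilon$. In a tree $S$ we have
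$$\sum_{e\in S}|S_e|\le|S|^{-1}\sum_{x,y\in S}d_S(x,y).$$
For a uniform tree, the right side has mean $O(|S|^{3/2})$ [MM70]. Thus $\mathbb E\Lambda\le C\varepsilon Nm_0^{3/2}\le C\varepsilon n$. ∎

Let $R_L$ be the effective resistance when only the edges of $G(L)$ are kept, so that $R\le R_L$. The next proof counts tree edges, as in Foster's theorem.

**Lemma 4.3.** *If $x$ and $y$ are independent uniform vertices of $U$, then*
$$\lim_{L\to\infty}\limsup_{n\to\infty}\mathbb P\big(R_L(x,y)>\mathrm e^L\big)=0 .$$

*Proof.* Fix $L\ge2$ and condition on $H$ and its levels. Call an edge inside $U$ *new* if its level lies in $(0,L]$. The edges inside $U$ that are not in $H$ are new independently, with a common probability $\pi_L$. By (2.5), $\pi_L\ge c\kappa\log L$.

Let $\Gamma$ be the network on $U$ formed by $H[U]$ with its own conductances, and by the new edges with conductance $\mathrm e^{-L}$. Sample a weighted UST in each component of $\Gamma$.

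By (2.2) applied to $S_e$, the resulting forest omits on average at most $\mathrm e^{-L}\pi_L|U|\Lambda$ edges of $H[U]$. As $H[U]$ has $|U|-k_U$ edges, the forest contains on average at most $k_U+\mathrm e^{-L}\pi_L|U|\Lambda$ new edges.

By (2.1), a new edge $f=uv$ is in the forest with probability at least $1/2$ if the resistance between $u$ and $v$ in $\Gamma-f$ exceeds $\mathrm e^L$. That resistance is independent of $t_f$, and it is at least $R_L(u,v)$. So the expected number of new edges in the forest is at least
$$\frac{\pi_L}2\sum_{\{u,v\}\subseteq U}\mathbb P\big(R_L(u,v)>\mathrm e^L\mid H\big).$$
Pairs that are edges of $H$ contribute zero to this sum. Comparing the two bounds gives
$$\mathbb P\big(R_L(x,y)>\mathrm e^L\mid H\big)\le\frac{4k_U}{\pi_L|U|^2}+\frac{4\mathrm e^{-L}\Lambda}{|U|}.$$
By Lemma 4.2, the first term is at most $C/\log L$ w.h.p., and $\Lambda/|U|$ is tight. ∎

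# 5. Graph reduction

The partition function depends on all the edges, which obstructs averaging over the environment. In this section we remove it with an auxiliary field, and deduce the decomposition of $\mathcal T$ into blobs.

## 5.1 Averaging over the environment

For $\phi:V\to\mathbb R^2$ with $\phi_1=0$, write $s_{uv}=|\phi_u-\phi_v|^2$. Given $\omega$, sample $\phi$ independently of $\mathcal T$ with density
$$\pi^{-(n-1)}Z(w)\exp\Big(-\sum_ew_es_e\Big),\qquad Z(w)=\sum_T\prod_{e\in T}w_e .$$
By the matrix-tree theorem, this is a probability density. It describes two independent Gaussian free fields. Given $\omega$, the ratio $s_{uv}/R(u,v)$ is exponential with mean one.

The factor $Z(w)$ cancels in the joint law of $(\omega,\phi,\mathcal T)$, which is
$$\pi^{-(n-1)}\prod_{e\in T}w_e\,\prod_e\Big(\mathrm e^{-w_es_e}\mu(\mathrm d\omega_e)\Big)\,\mathrm d\phi.\tag{5.1}$$

Below, $\tau$ is always a deterministic number in $[0,55\log N]$. Define
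$$W_\tau(s)=\frac{\mathbb E[w_e\mathrm e^{-sw_e};\,t_e>\tau]}{\mathbb E[\mathrm e^{-sw_e};\,t_e>\tau]}\qquad(s\ge0).$$
This function is at most $\mathrm e^{-\tau}$. It is non-increasing, since its derivative is minus a variance.

Let $\rho\ge1$ be minimal such that, for some $o\in U$, the set
$$B=\{u\in U:s_{ou}\le\rho\}$$
contains at least half of $U$. Take the smallest such $o$, and put $\lambda=W_0(4\rho)$. We ignore the event that $U$ is empty, which has probability $o(1)$. We write $e\subseteq B$ if both endpoints of $e$ are in $B$.

Call an edge *$\tau$-hidden* if $t_e>\tau$, or if $e\subseteq B$ and $t_e>0$. Let $\mathcal F_\tau$ be generated by $\phi$, the set of $\tau$-hidden edges, and the levels of all other edges. Thus $\mathcal F_0$ is generated by $\phi$ and by $H$ with its levels. It determines $B$ and $\lambda$, and it is contained in $\mathcal F_\tau$. Put
$$\bar w^\tau_e=\begin{cases}w_e&\text{if $e$ is not $\tau$-hidden},\\ W_0(s_e)&\text{if $e$ is $\tau$-hidden and }e\subseteq B,\\ W_\tau(s_e)&\text{otherwise}.\end{cases}$$

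**Lemma 5.1.** *Given $\mathcal F_\tau$, the tree $\mathcal T$ is the weighted UST with conductances $\bar w^\tau$.*

*Proof.* Fix $\phi$, the hidden set and the remaining levels. These data determine $H$ and $B$, and they restrict each hidden level to a fixed half-line, $(0,\infty)$ or $(\tau,\infty)$. Integrate (5.1) over the hidden levels. The integral factorizes over the edges. A hidden edge contributes the numerator of $\bar w_e^\tau$ if it lies in $T$, and the denominator otherwise. The result is proportional to $\prod_{e\in T}\bar w^\tau_e$. ∎

We next estimate $W_\tau$. For $\mathrm e^\tau\le s\le\mathrm e^{\bar t}$, keep only the levels in $(\log s,\log s+1]$ in the numerator. Then (2.5) gives
$$W_\tau(s)\ge\frac{c\kappa}{s(1+\log s)}.\tag{5.2}$$
For $0\le s\le\mathrm e^{\bar t}$, the denominator is at least $\mathrm e^{-1}\mathbb P(t_e>\bar t)\ge c$. Split the numerator over the level intervals $(\tau+k,\tau+k+1]$. Using (2.4) and $\mathrm e^{-y}\le(1+y)^{-1/2}$, we obtain
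$$W_\tau(s)\le C\kappa(1+\tau)^C\mathrm e^{-\tau}(1+\mathrm e^{-\tau}s)^{-1/2}.\tag{5.3}$$

**Lemma 5.2.** *Put $\Sigma_\tau(u)=\sum_{v\in V}W_\tau(s_{uv})$. Then $|B|\asymp_{\mathbb P}\varepsilon n$, $\kappa\lesssim_{\mathbb P}\lambda$, and*
$$\sum_u\Sigma_\tau(u)\lesssim_{\mathbb P}(1+\tau)^C\mathrm e^{-\tau}\kappa(\varepsilon n)^2,\qquad\max_u\Sigma_\tau(u)\lesssim_{\mathbb P}(1+\tau)^C\mathrm e^{-\tau}\kappa\,\varepsilon n .$$

*Proof.* The size of $B$ is given by Lemma 4.2. For uniform $x,y\in U$, Lemma 4.3 shows that $R(x,y)$ is tight, and hence so is $s_{xy}$. For $K\ge1$ we have $\mathbb P(\rho>K)\le2\mathbb P(s_{xy}>K)$. So $\rho$ is tight, and (5.2) gives $\kappa\lesssim_{\mathbb P}\lambda$.

The graph $G(\bar t/2)$ is connected w.h.p., and then all resistances are at most $n\mathrm e^{\bar t/2}$. As $\bar t\ge n^c$, w.h.p. all $s_{uv}$ are at most $\mathrm e^{\bar t}$, and (5.3) applies to every pair.

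Put $g(u,v)=(1+\mathrm e^{-\tau}s_{uv})^{-1/2}$. For $u\ne v$ we have $\mathbb E[g(u,v)\mid\omega]\le C\min\{1,(\mathrm e^\tau/R(u,v))^{1/2}\}$. By Lemma 4.1,
$$\mathbb Eg(u,v)\le C\sum_{k\ge0}\mathrm e^{-k/2}\,\mathbb P\big(R(u,v)\le\mathrm e^{\tau+k}\big)\le C\varepsilon^2(1+\tau)^C.$$
The diagonal contributes $n\le(\varepsilon n)^2$. Hence $\sum_{u,v}g(u,v)\lesssim_{\mathbb P}(1+\tau)^C(\varepsilon n)^2$, which bounds the sum.

By the triangle inequality, $g(u,v)g(u,v')\le\sqrt2\,g(v,v')$. Therefore
$$\max_u\Big(\sum_vg(u,v)\Big)^2\le\sqrt2\sum_{v,v'}g(v,v'),$$
which bounds the maximum. ∎

## 5.2 Decomposition into blobs

If $e\subseteq B$, then $s_e\le4\rho$, so $\bar w^\tau_e=\bar w^0_e\ge\lambda$. Given $(\omega,\phi,\mathcal T)$, *mark* each edge $e\subseteq B$ of $\mathcal T$ independently with probability $\lambda/\bar w^0_e$.

Let $\mathsf F$ be the spanning forest of unmarked edges of $\mathcal T$. Its components are the *blobs*, numbered $1,\dots,k$. Blob $i$ meets $B$ in a nonempty set $B_i$, and we root it at an independent uniform vertex of $B_i$.

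Let $\mathcal N_\tau$ be the network on $V\cup\{\dagger\}$ with conductances
$$w'_e=\bar w^\tau_e-\lambda\mathbf 1_{\{e\subseteq B\}}\quad\text{on }K_n,\qquad w'_{u\dagger}=\lambda|B|\,\mathbf 1_{\{u\in B\}}.$$

**Lemma 5.3.** *Given $\mathcal F_\tau$, joining the roots of $\mathsf F$ to $\dagger$ produces the weighted UST of $\mathcal N_\tau$. Given $\mathcal F_0$ and $\mathsf F$, the set of marked edges is uniform among the sets of edges inside $B$ that complete $\mathsf F$ to a spanning tree.*

*Proof.* By Lemma 5.1, a forest with $k$ components together with a completion has conditional probability proportional to $\lambda^{k-1}\prod_{e\in\mathsf F}w'_e$. This proves the second statement.

By Cayley's formula, there are $|B|^{k-2}\prod_i|B_i|$ completions. Each choice of roots has probability $\prod_i|B_i|^{-1}$. So a rooted forest has probability proportional to $(\lambda|B|)^k\prod_{e\in\mathsf F}w'_e$. ∎

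Condition on $\mathcal F_0$ and $\mathsf F$, and put $\nu_i=|B_i|/|B|$. Sample a blob $I$ with law $\nu$, then independent uniform vertices $x,y\in B_I$, and set
$$\xi=1+d_{\mathsf F}(x,y).$$
Let $(I_j,\xi_j)_{j\ge1}$ be independent copies of $(I,\xi)$.

Let $z$ be an independent uniform vertex of $B$. Denote by $L_i$ the length of the shortest path in $\mathcal T$ from blob $i$ to $z$, and by $\sigma_i$ the number of marked edges on this path.

**Lemma 5.4.** *The following hold conditionally on $\mathcal F_0$ and $\mathsf F$.*

(i) *The pair $(\sigma_i,L_i)$ has the law of $(\sigma,\xi_1+\dots+\xi_\sigma)$, where $\sigma\ge0$ is the largest integer such that $i,I_1,\dots,I_\sigma$ are distinct.*

(ii) *For every $\delta>0$ there is $K=K(\delta)$ such that $\max_i\sigma_i\le K\sqrt k$ with probability at least $1-\delta$.*

*Proof.* Contract the blobs, and root the resulting tree at the blob of $z$. A tree on $\{1,\dots,k\}$ arises from $\prod_j|B_j|^{\deg j}$ completions. By Lemma 5.3, a rooted tree therefore has probability $\prod_j\nu_j^{\mathrm{ch}(j)}$, where $\mathrm{ch}(j)$ is the number of children of $j$. Given the rooted tree, $z$ and the endpoints of the marked edges are independent and uniform in the respective sets $B_j$.

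By Cayley's forest formula, the sum of $\prod_j\nu_j^{\mathrm{ch}(j)}$ over the forests with a given root set $S$ equals $\nu(S)$. Thus the path from $i$ to the root is $(i,i_1,\dots,i_m)$ with probability
$$\nu_{i_1}\cdots\nu_{i_m}(\nu_i+\nu_{i_1}+\dots+\nu_{i_m}).$$
This is the law of $(i,I_1,\dots,I_\sigma)$. For each blob after the first, the path in $\mathcal T$ uses one marked edge and then joins two independent uniform vertices of the corresponding set $B_j$. This proves (i).

The vector $(\mathrm{ch}(j))_j$ is multinomial with parameters $k-1$ and $\nu$. Given this vector, the tree is uniform. The number of leaves has mean $\sum_j(1-\nu_j)^{k-1}\ge k/\mathrm e$. Its variance is at most $k$, because the leaf indicators are negatively correlated. So there are at least $k/4$ leaves with probability at least $1-C/k$. Theorem 2.1(c) now gives (ii) for large $k$. For bounded $k$ it is trivial. ∎

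# 6. Lower bound on the diameter

We first estimate the number of blobs, their masses and the typical distance inside them. The lower bound then follows from Lemma 5.4(i).

## 6.1 Typical blobs

A *piece* is a component of the graph $\mathsf F\cap H[U]$ on the vertex set $U$. Let $\bar\xi$ be the mean of $\xi$ given $\mathcal F_0$ and $\mathsf F$.

**Lemma 6.1.**

(i) *The number of pieces is $\lesssim_{\mathbb P}N$. In particular, $k\lesssim_{\mathbb P}N$.*

(ii) $\sum_i\nu_i^2\lesssim_{\mathbb P}1/N$.

(iii) $\bar\xi\lesssim_{\mathbb P}1/\varepsilon$.

*Proof.* We condition on $\mathcal F_0$ throughout.

(i) Let $e\in H[U]$. All other edges of $\partial S_e$ are $0$-hidden. By Lemma 5.1 and (2.2), $e\notin\mathcal T$ with probability at most $r_e|S_e|\max\Sigma_0$. It is marked with probability at most $r_e\lambda\le r_e\max\Sigma_0$.

By Lemmas 4.2 and 5.2, the expected number of edges of $H[U]$ outside $\mathsf F$ is therefore at most
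$$2\Lambda\max\Sigma_0\lesssim_{\mathbb P}\kappa(\varepsilon n)^2=\zeta N.$$
If $\zeta>1$ this number is zero, as $H$ has no edges. The number of pieces is $k_U$ plus the number of these edges. Every blob contains a piece.

(ii) Run the random walk on $\mathcal N_0$ from a uniform vertex of $B$ until it hits $\dagger$. This is an excursion from $\dagger$ without its first step. Say that the walk *enters* at $u\in V$ when it starts at $u$, or arrives at $u$ along an edge not in $H$.

The total conductance at $\dagger$ is $\lambda|B|^2$, and $\Sigma_0(u)\ge\lambda|B|$ for $u\in B$. So the expected number $h(u)$ of entries at $u$ is at most $2\Sigma_0(u)/(\lambda|B|^2)$. By Lemma 5.2,
$$\sum_uh(u)\lesssim_{\mathbb P}1,\qquad\max_uh(u)\lesssim_{\mathbb P}\frac1{\varepsilon n}.\tag{6.1}$$

The conditional mean of $\sum_i\nu_i^2$ is the probability that two uniform vertices of $B$ lie in the same blob. By Lemma 5.3 and Wilson's algorithm, it is at most the probability that two independent walks visit a common vertex of $V$. In that case they enter a common component $S$ of $H$. By (2.4), $\mathbb E\sum_S|S|^2\le Cn/\varepsilon$. Hence the conditional mean is at most
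$$\sum_S\Big(\sum_{u\in S}h(u)\Big)^2\le(\max h)^2\sum_S|S|^2\lesssim_{\mathbb P}\frac{n/\varepsilon}{(\varepsilon n)^2}=\frac1N .$$

(iii) The root of blob $i$ is uniform in $B_i$. So the conditional mean of $\bar\xi$ is the expected number of vertices of $V$ on the loop erasure of the walk. The loop erasure splits into paths of $H$, each starting at a vertex where the walk entered.

Let $\ell(u)$ be the length of the longest path of $H$ starting at $u$, and let $\ell_0=\lceil1/\varepsilon\rceil$. The conditional mean of $\bar\xi$ is at most
$$\sum_uh(u)\big(1+\ell(u)\big)\le(1+\ell_0)\sum_uh(u)+(\max h)\sum_u\big(\ell(u)-\ell_0\big)_+ .$$
By Lemma 2.2(i), $\mathbb E(\ell(u)-\ell_0)_+=\sum_{\ell>\ell_0}q_\ell\le C$. The claim follows from (6.1). ∎

## 6.2 Proof of the lower bound in Theorem 1.3

Fix $\delta>0$. Choose $K$ such that, for large $n$ and with probability at least $1-\delta$,
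$$|B|\ge\varepsilon n/K,\qquad\sum_i\nu_i^2\le K/N,\qquad\text{and there are at most $KN$ pieces.}$$

Put $\delta_1=\delta/(8K^3)$. Call an ordered pair of vertices *close* if it is joined by a path of $H$ with fewer than $\delta_1/\varepsilon$ vertices. As $np(0)\le1$, the expected number of close pairs is at most $\delta_1n/\varepsilon$. So, with probability at least $1-2\delta$, the three bounds above hold and the number of close pairs is at most
$$\frac n{8K^3\varepsilon}\le\frac{|B|^2}{8KN}.$$
Condition on $\mathcal F_0$ and $\mathsf F$ in this event.

The blobs with $\nu_i\le2K/N$ contain at least half of $B$. By Cauchy–Schwarz, at least $|B|^2/(4KN)$ ordered pairs of these vertices lie in a common piece. At least $|B|^2/(8KN)$ of these pairs are not close.

In the definition of $\xi$, each such pair is chosen with probability $1/(\nu_i|B|^2)\ge N/(2K|B|^2)$. Its connecting path in $\mathsf F$ lies in $H$. Therefore
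$$\mathbb P(\xi\ge\delta_1/\varepsilon\mid\mathcal F_0,\mathsf F)\ge\frac1{16K^2}.$$

Apply Lemma 5.4(i) to a starting blob with law $\nu$, and let $m=\lfloor\sqrt{\delta N/K}\rfloor-1$. The probability that $\sigma<m$ is at most $(m+1)^2\sum_i\nu_i^2\le\delta$. Since $m\to\infty$, w.h.p. at least $m/(32K^2)$ of the variables $\xi_1,\dots,\xi_m$ are at least $\delta_1/\varepsilon$. Hence, with probability at least $1-3\delta-o(1)$,
$$\operatorname{diam}(\mathcal T)\ge\frac{\delta_1m}{32K^2\varepsilon}.$$
The right side is of order $\sqrt N/\varepsilon$. ∎

# 7. Upper bound on the diameter

Lemma 6.1 controls typical blobs, but the upper bound requires control of all of them. Let $\Delta$ be the largest diameter of a blob, and put $\eta=1/100$.

**Proposition 7.1.** $\Delta\lesssim_{\mathbb P}N^{6\eta}n^{1/3}$.

Let $M$ be the MST for the weights $\omega$, with ties broken at random. Call an edge *extra* if it is not in $M$. An extra edge $e$ lies on a cycle of $G(t_e)$. By Theorem 2.1(a), $\operatorname{diam}(M)\lesssim_{\mathbb P}n^{1/3}$, so the main task is to bound the number of extra edges on a path inside a blob. We do so separately for a bounded number of ranges of levels.

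Put $J=5500$ and $\tau_j=j\eta\log N$ for $0\le j\le J$, so that $G(\tau_J)=G^*$. Let $\mathcal A$ be the component of $G^*$ containing $A^*$, and define
$$V_j=\{u\in V:s_{uv}\le N^{3\eta}\mathrm e^{\tau_j}\text{ for all }v\in B\}.$$
The symbol $\mathcal L$ stands for $(\log N)^C$, where $C$ may change. Note that $\zeta\le\mathcal L$.

## 7.1 Edges outside the MST

**Lemma 7.2.** *The following hold w.h.p.*

(i) *The component $\mathcal A$ contains at most $N^\eta$ extra edges of level at most $0$.*

(ii) *At most $N^{1+\eta}$ edges of positive level lie on cycles of $G^*$.*

(iii) *For each $0\le j<J$, all but at most $N^\eta$ of the extra edges with level in $(\tau_j,\tau_{j+1}]$ have both endpoints in $V_j$.*

*Proof.* (i) These edges close distinct cycles with $M$, and the cycles lie in $H$. Sum, over all cycles of $H$, the size of the component of $G^*$ containing the cycle. By (2.4) and (2.7), this sum has mean at most
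$$\sum_{m\ge3}\frac{(np(0))^m}{2m}\cdot m\,(1+n\varepsilon^2\mathcal L)\le\varepsilon n\mathcal L .$$
Since $|\mathcal A|\ge c\varepsilon n$ w.h.p., the number of cycles of $H$ in $\mathcal A$ is $\lesssim_{\mathbb P}\mathcal L$.

(ii) By (2.4) and (2.7), the expected number of these edges is at most $n^2\kappa\varepsilon^2\mathcal L\le N\mathcal L$.

(iii) Put $\tau=\tau_{j+1}$, and let $A$ be the largest component of $G(\tau)$. The edges in question have positive level and lie on cycles of $G(\tau)$. Lemma 2.3 applies with $p=p'=p(\tau)$ and $c\varepsilon\le\bar\theta\le\varepsilon\mathcal L$.

Given the graph $G(\tau)$ without its levels, the levels of its edges are i.i.d. Since $p(\tau)\ge\zeta/n$, (2.4) and (2.6) give
$$\mathbb P(t_e>0\mid t_e\le\tau)\le\varepsilon\mathcal L,\qquad\mathbb E[\mathrm e^{-\tau}r_e\mid t_e\le\tau]\le\varepsilon\mathcal L.\tag{7.1}$$

*Outside $A$.* On the size event of Lemma 2.3(ii), the graph $G(\tau)-A$ is dominated by an Erdős–Rényi graph of mean degree at most $1-c\varepsilon$. It has on average at most $C/\varepsilon$ edges on cycles. By (7.1), w.h.p. at most $N^\eta$ of them have positive level.

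It also has on average at most $Cn/\varepsilon=o((\varepsilon n)^2)$ connected pairs. By Lemma 4.3, two uniform vertices of $U$ are connected in $G(\tau)$ w.h.p. It follows that $|U\setminus A|/|U|\to0$ in probability, so $|B\cap A|\ge c\varepsilon n$ w.h.p.

*Inside $A$.* By Lemma 2.3(iii), we may restrict to the event that the component $A$ has diameter at most $\mathcal L/\varepsilon$. Let $v_0=\min A$, and call $u\in A$ *far* if $s_{uv_0}>N^\eta\mathrm e^\tau$.

Bound $R(u,v_0)$ by the sum of the resistances along a geodesic chosen from the graph $G(\tau)$ alone. On this geodesic $\mathrm e^{-\tau}r_e\le1$, so (7.1) gives
$$\mathbb E\big[\exp(\mathrm e^{-\tau}R(u,v_0))\mid G(\tau)\big]\le\mathrm e^{\mathcal L}.$$
Recall that $s_{uv_0}/R(u,v_0)$ is exponential given $\omega$. Hence $u$ is far with conditional probability at most $\exp(-N^{\eta/3})$. This remains true if we also condition on the level of any one edge, which contributes at most $1$ to the exponent.

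The expectation bound in (ii) now shows that w.h.p. no edge of positive level on a cycle of $A$ has a far endpoint. By (2.7), $|A|\lesssim_{\mathbb P}\varepsilon n\mathcal L$, so w.h.p. some vertex of $B\cap A$ is not far. Then every $u\in A$ that is not far satisfies, for all $v\in B$,
$$|\phi_u-\phi_v|\le2(N^{2\eta}\mathrm e^{\tau_j})^{1/2}+2\sqrt\rho .$$
As $\rho$ is tight, w.h.p. all such $u$ belong to $V_j$. ∎

## 7.2 Paths inside a blob

For $x\in V$, consider the path in $\mathsf F$ from $x$ to its root. Let $Z_j(x)$ be the number of its edges that have level above $\tau_j$ and both endpoints in $V_j$.

**Lemma 7.3.** *For each $0\le j<J$ there is an event in $\mathcal F_{\tau_j}$, of probability $1-o(1)$, on which*
$$\mathbb P\big(Z_j(x)>N^{5\eta}\mid\mathcal F_{\tau_j}\big)\le\exp(-N^{\eta/2})\qquad\text{for all }x\in V.$$

*Proof.* Put $\tau=\tau_j$, and run the walk on $\mathcal N_\tau$ until it hits $\dagger$. Count the steps that leave a vertex of $V_j$ along a $\tau$-hidden edge. By Lemma 5.3 and Wilson's algorithm, the count for the walk started at $x$ stochastically dominates $Z_j(x)$.

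Let $g(x)$ be the mean of this count, with $g(\dagger)=0$. For $u\in V_j$,
$$\sum_{v\in V\cup\{\dagger\}}w'_{uv}\big(g(u)-g(v)\big)=\sum_{v:\,uv\text{ is $\tau$-hidden}}w'_{uv}.\tag{7.2}$$
By the excursion formula and Lemma 5.2, the average $\bar g$ of $g$ over $B$ satisfies
$$\bar g\le\frac1{\lambda|B|^2}\sum_u\big(\Sigma_0(u)+\Sigma_\tau(u)\big)\lesssim_{\mathbb P}\mathcal L .$$

Nothing is counted before the walk reaches $V_j$. So either $g=0$, or $g$ attains its maximum at some $u\in V_j$. At this $u$, every term on the left of (7.2) is nonnegative.

If $u\in B$, keep only the term $v=\dagger$. This gives
$$g(u)\le\frac{\Sigma_0(u)+\Sigma_\tau(u)}{\lambda|B|}\lesssim_{\mathbb P}\mathcal L .$$

If $u\notin B$, keep only the terms $v\in B$. A hidden edge $uv$ has conductance $W_\tau(s_{uv})$, and any other has conductance at least $\mathrm e^{-\tau}$. In both cases $w'_{uv}\ge W_\tau(N^{3\eta}\mathrm e^\tau)$. By (5.2) and Lemma 5.2,
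$$g(u)\le\bar g+\frac{\Sigma_\tau(u)}{|B|\,W_\tau(N^{3\eta}\mathrm e^\tau)}\lesssim_{\mathbb P}N^{3\eta}\mathcal L .$$

Thus the event $\{\max g\le N^{4\eta}\}$ has probability $1-o(1)$. On it, Markov's inequality and the strong Markov property show that the count reaches $m\lceil2N^{4\eta}\rceil$ with probability at most $2^{-m}$. ∎

*Proof of Proposition 7.1.* Call $x$ *bad* if $Z_j(x)>N^{5\eta}$ for some $j<J$, and *good* otherwise. Along a path directed towards a root, the bad vertices precede the good ones.

We work on the events of Proposition 3.2 and Lemma 7.2. Take the path from any vertex to its root. Apart from at most $Cn^{1/3}$ edges, it is a subpath of $\mathcal T^*\subseteq\mathcal A$. Up to one edge, this subpath consists of a path $\gamma_1$ of bad vertices followed by a path $\gamma_2$ of good vertices.

By Lemma 7.2(i),(iii), the path $\gamma_2$ contains at most $(J+1)N^\eta+JN^{5\eta}$ extra edges. Between them it follows $M$. Hence
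$$|\gamma_2|\le N^{6\eta}\big(\operatorname{diam}(M)+1\big).$$

If $N\ge n^{1/10}$, Lemma 7.3 and a union bound show that w.h.p. there are no bad vertices, and we are done.

Otherwise, put $\ell=\lfloor n^{1/3}N^{-2}\rfloor\ge1$. Let $Q$ be the set of midpoints of paths of length $2\ell$ in $H$. This set is $\mathcal F_0$-measurable, and Lemma 2.2 gives
$$\mathbb E|Q|\le Cn/\ell^2\le CN^6\ell .$$
By Lemma 7.3 and Markov's inequality, w.h.p. fewer than $\ell$ vertices of $Q$ are bad. Then $H$ has no path of length $3\ell$ consisting of bad vertices.

Every bridge of $\mathcal A$ on $\gamma_1$ lies on the path in $M$ between the endpoints of $\gamma_1$, because that path is contained in $\mathcal A$. So $\gamma_1$ contains at most $\operatorname{diam}(M)$ bridges.

The other edges of $\gamma_1$ form subpaths in distinct 2-edge-connected components of $\mathcal A$. Each of these components contains an extra edge, so by Lemma 7.2(i),(ii) there are at most $2N^{1+\eta}$ subpaths. Deleting their edges of positive level, of which there are at most $N^{1+\eta}$, leaves at most $3N^{1+\eta}$ paths of $H$. Each has length less than $3\ell$. Therefore
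$$|\gamma_1|\le\operatorname{diam}(M)+10N^{1+\eta}\ell\le\operatorname{diam}(M)+n^{1/3}.$$
These bounds hold for all starting vertices at once, and Theorem 2.1(a) completes the proof. ∎

## 7.3 Proof of the upper bound in Theorem 1.3

Fix $\delta>0$. By Lemmas 6.1(i) and 5.4(ii), there is $K$ such that, with probability at least $1-\delta$,
$$k\le KN\qquad\text{and}\qquad\max_i\sigma_i\le m:=\lceil K\sqrt N\rceil .$$

Condition on $\mathcal F_0$ and $\mathsf F$. Since $0\le\xi\le\Delta+1$, the conditional mean of $\exp(\xi/(\Delta+1))$ is at most $\exp(2\bar\xi/(\Delta+1))$. Hence
$$\xi_1+\dots+\xi_m\le2m\bar\xi+2(\Delta+1)\log N,$$
except with conditional probability $N^{-2}$.

Apply Lemma 5.4(i) and a union bound over the blobs. With probability at least $1-\delta-K/N$, every blob is within distance $2m\bar\xi+2(\Delta+1)\log N$ of $z$. Every vertex is then within a further distance $\Delta$.

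Finally, use Lemma 6.1(iii), Proposition 7.1 and the identity $n^{1/3}=N^{1/3}/\varepsilon$:
$$\operatorname{diam}(\mathcal T)\lesssim_{\mathbb P}\sqrt N\,\bar\xi+(\Delta+1)\log N\lesssim_{\mathbb P}\frac{\sqrt N+N^{1/3+6\eta}\log N}{\varepsilon}\le\frac{C\sqrt N}{\varepsilon}.$$
Together with Sections 3.3 and 6.2, this proves Theorem 1.3. ∎

Our argument identifies the order of the diameter but not a limit law. Lemma 5.4 suggests the following question.

**Question 7.4.** If $\beta\ll n^{1/\alpha+1/3}$, does $\mathcal T$ converge to the Brownian continuum random tree after rescaling by a deterministic factor of order $D(n,\beta)$?
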